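\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\tr}{\mathscr{T}(S^1)}
\newcommand{\ds}{\mathscr{D}(S^1)}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\fc}{\mathscr{C}}
\newcommand{\fg}{\mathscr{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oh}{\widehat{\mathcal{O}}}
\newcommand{\tm}{\widetilde{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Holomorphic automorphisms of loop spaces]{Holomorphic automorphisms of loop spaces of manifolds of non-negative Kodaira dimension}
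\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop space, Holomorphic retraction, Automorphism group, General type, Calabi--Yau manifold}
\subjclass[2020]{58D15, 32H02, 58B12, 32Q25, 14E30}

\begin{abstract}
Let $M$ be a projective manifold with a good minimal model whose Iitaka fibres have no abelian part. Examples are all manifolds of general type and all simply connected Calabi--Yau and hyperk\"ahler manifolds. We prove that every holomorphic retraction of the space of contractible loops in $M$ onto the constant loops is given by evaluation. From this we find all holomorphic self-maps of degree one and all automorphisms of the space of contractible loops, in every $C^k$ and Sobolev class.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\ge 1$, and let $S^1=\mathbb{R}/\mathbb{Z}$. Choose a regularity $C^k$, $1\le k\le\infty$, or $W^{k,p}$, $1\le k,p<\infty$. The loops $S^1\to M$ of this regularity form an infinite dimensional complex manifold $LM$ (see \cite{Le}). We write $L^0M$ for the component of contractible loops. It contains $M$ as the set of constant loops, and it equals $LM$ if $M$ is simply connected. Zhang \cite{Z1} found all holomorphic automorphisms of $L\bp^n$. Here we solve the same problem on the other side of the birational classification, for manifolds of general type, for Calabi--Yau manifolds, and in the intermediate Kodaira dimensions when the Iitaka fibres have no abelian part.

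We first describe the obvious maps. A \emph{splitting} of $M$ is a decomposition $\tm\simeq M_1\times\cdots\times M_r$ of the universal cover into complex manifolds of positive dimension, such that every deck transformation is a product of automorphisms of the $M_i$. Fix a splitting with $r$ as large as possible. A loop $x\in L^0M$ lifts to a loop $(x_1,\dots,x_r)$ in $\tm$. For $\mathbf t=(t_1,\dots,t_r)\in(S^1)^r$, the formula
\[
E_{\mathbf t}(x)=(x_1(t_1),\dots,x_r(t_r))
\]
defines a holomorphic map $L^0M\to M$. It is a \emph{retraction}, by which we always mean a holomorphic map that is the identity on $M$. When all $t_i$ equal $t$, it is the usual evaluation $E_t$.

As in \cite{Z1}, let $\tr$ be the set of maps $\phi:S^1\to S^1$ for which $x\mapsto x\circ\phi$ is a continuous operator on $L\bc$, and let $\ds$ be its group of invertible elements. For $C^k$ loops these are the $C^k$ maps and the $C^k$ diffeomorphisms. By \cite[Proposition 2.1]{Z1}, each $\phi=(\phi_1,\dots,\phi_r)\in\tr^r$ gives a holomorphic self-map
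\[
f_\phi(x)=(x_1\circ\phi_1,\dots,x_r\circ\phi_r)
\]
of $L^0M$. Finally, $\gamma\in\Aut(M)$ acts by $L\gamma(x)=\gamma\circ x$.

A torus has many more retractions, such as the mean value $\int x(t)\,dt$, so tori must be excluded. Recall that a good minimal model of a projective manifold is a birational projective model $X$ with terminal singularities and $K_X$ semiample. A finite cover is quasi-\'etale if it is \'etale in codimension one. We say that $M$ is \emph{without abelian part} if one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is projective and has a good minimal model $X$, and the very general fibre of the Iitaka fibration of $X$ has augmented irregularity zero. The last condition means that $H^1(\mathcal O)=0$ on all quasi-\'etale covers of the fibre.
\item[(ii)] $M$ is K\"ahler, $c_1(M)=0$ in real cohomology, and $\pi_1(M)$ is finite.
\end{enumerate}
Every projective manifold of general type satisfies (i), by \cite{BCHM}. Good minimal models are expected to exist for all non-uniruled projective manifolds. A proof is announced in \cite{HJL}, but we do not use it. Our main result is

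\begin{thm}\label{main}
If $M$ is without abelian part, then every holomorphic retraction $L^0M\to M$ equals $E_{\mathbf t}$ for some $\mathbf t\in(S^1)^r$.
\end{thm}

So a loop in such a manifold cannot be averaged holomorphically in any nontrivial way. For a holomorphic self-map $f$ of $L^0M$, let $d_f$ be the topological degree of $E_t\circ f|_M:M\to M$. It does not depend on $t$.

\begin{thm}\label{self}
Let $M$ be without abelian part, and let $f$ be a holomorphic self-map of $L^0M$. Then $d_f=1$ if and only if $f=L\gamma\circ f_\phi$ with $\gamma\in\Aut(M)$ and $\phi\in\tr^r$.
\end{thm}

\begin{cor}\label{aut}
If $M$ is without abelian part, then
\[
\Aut(L^0M)\simeq\ds^r\rtimes\Aut(M).
\]
\end{cor}

For example, $\Aut(LM)\simeq\ds\times\Aut(M)$ if $M$ is a K3 surface, an irreducible hyperk\"ahler manifold, or a smooth hypersurface of degree at least $n+2$ in $\bp^{n+1}$, $n\ge2$. The hypothesis on $M$ cannot be dropped in any Kodaira dimension less than $n$ (Proposition \ref{exotic}). For K\"ahler--Einstein manifolds of any sign we obtain an exact criterion: the conclusion of Theorem \ref{main} holds if and only if there is no flat factor (Theorem \ref{ke}).

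The proof in \cite{Z1} uses the lines in $L\bp^n$ to show that a map fixing the constant loops satisfies $f(x)(S^1)\subset x(S^1)$. Maps with this range decreasing property are studied for general targets in \cite{Z2}, with applications to spaces of maps from compact manifolds to $\bp^n$. Rational curves also underlie the work of Lempert and Szab\'o \cite{LS} on loop spaces. In another direction, Vigu\'e \cite{Vig} studied automorphisms of continuous products of bounded domains. Our manifolds have no rational curve through a very general point and need not be hyperbolic, so we argue differently.

The Atiyah class of $M$, viewed as a bracket in the manner of Kapranov \cite{Ka}, determines the differential of a retraction up to nilpotents. Along a Calabi--Yau fibre, we show that the Taylor series of the retraction commutes with formal shears of every order. This is incompatible with a bound in a fixed $C^k$ norm, unless the retraction moves points only along subvarieties of general type. That holomorphic objects on the jets of a Ricci-flat manifold are invariant under Lie algebras of Cartan type is due to Song \cite{So}. We need a version for families of singular varieties, and obtain it from a Tannakian holonomy group in the spirit of \cite{BK}. The remaining motion is ruled out by the iteration in H.~Cartan's uniqueness theorem, with the volume estimate of Kobayashi and Ochiai \cite{KO} in place of boundedness.

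Section 2 collects what we need about the geometry of $M$. In Section 3 we attach to each retraction a tuple of points of $S^1$, its type. In Section 4, the core of the paper, we show that $E_0$ is the only retraction of type zero. Section 5 proves the results above, and Section 6 discusses other targets.

\section{Preliminaries}

Put $A=C^\infty(S^1,\bc)$ and $A_0=\{a\in A:a(0)=0\}$. Every character of $A$ is evaluation at a point. The smooth loop space maps holomorphically into each $LM$, with dense image. A holomorphic function near $0\in A^n$ is bounded on some $C^k$ ball. Hence \emph{all terms of its Taylor series are continuous in one and the same $C^k$ norm}. Formal changes of coordinates in $\bc^n$ preserve this property, since $C^k(S^1)$ is a Banach algebra.

We extend holomorphic sections of vector bundles across analytic sets of codimension at least two without comment. A point counts as a variety of general type.

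\begin{prop}\label{structure}
Suppose $M$ is without abelian part and not of general type. Then there are a smooth affine variety $B$ and proper flat families $\overline\cy_i\to B$, $1\le i\le s$, with connected normal fibres and the following properties. Let $\cy_i$ be the union of the smooth loci of the fibres of $\overline\cy_i$. Let $\pi:\cy\to B$ be the fibre product of the $\cy_i$, and let $Y=Y_1\times\cdots\times Y_s$ be a very general fibre of $\pi$.
\begin{enumerate}
\item[(a)] There is a local biholomorphism $\rho:\cu\to M$, where $\cu\subset\cy$ is open and its complement is analytic of codimension at least two in each fibre. Under $\rho$ the fibres of $\pi$ correspond locally to those of the Iitaka fibration of $M$.
\item[(b)] Each $\cy_i$ carries a relative holomorphic form $\omega_i$, which is either symplectic or a volume form of degree at least three. Let $p\in Y$, let $G_i$ be the stabilizer of $\omega_i$ in $GL(T_{p_i}Y_i)$, and let $G=\prod G_i$. Evaluation at $p$ identifies the holomorphic tensor fields on $Y$ with the $G$-invariant tensors on $T_pY$.
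\item[(c)] No $TY_i$ has a holomorphic connection.
\item[(d)] There are holomorphic vector fields $\theta_1,\dots,\theta_e$ on $\cy$ that restrict to a basis of $H^0(Y,T\cy|_Y)$ and span a foliation $\fg$ of rank $e$. For very general $p\in\cu$, the map $\rho$ takes the germ of the leaf at $p$ into an $e$-dimensional subvariety of $M$ of general type.
\end{enumerate}
\end{prop}

\begin{proof}
In case (ii), let $B$ be a point and let $\cy=\tm=\prod Y_i$ be the Beauville--Bogomolov decomposition \cite{Be}. Then (b) is Bochner's principle and $e=0$. Part (c) holds because $c_2(Y_i)\ne0$, whereas on a compact K\"ahler manifold a bundle with a holomorphic connection has vanishing real Chern classes \cite{At}.

In case (i), the complement $X^\circ$ of a subset of codimension at least two in the minimal model $X$ is isomorphic to an open subset of $M$. A very general Iitaka fibre of $X$ is terminal, so it is smooth in codimension two. It has torsion canonical class and augmented irregularity zero. By the decomposition theorem \cite[Theorem 1.5]{HP}, it has a quasi-\'etale cover which is a product of singular Calabi--Yau and irreducible symplectic varieties. By purity the cover is \'etale over the smooth locus, so the factors are smooth in codimension two.

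All these notions are algebraic, and a very general fibre of a family is isomorphic, as a scheme, to the geometric generic fibre \cite[Lemma 2.1]{Via}. Thus the cover, its factors and their forms exist over the geometric generic point of the base. We spread them out over a smooth affine variety $B$ that is \'etale over the base. This gives $\overline\cy_i$ and $\omega_i$, and the very general fibres $\overline Y_i$ are again Calabi--Yau or irreducible symplectic. After shrinking $B$, the preimage $\cu$ of $X^\circ$ satisfies (a).

By \cite[Theorem A and Proposition F]{GGK}, each $Y_i$ has a Ricci-flat K\"ahler metric whose holonomy is the compact form of $G_i$ and for which all holomorphic tensor fields are parallel. This gives (b).

If $TY_i$ had a holomorphic connection, its second Chern class would vanish on a general complete intersection surface, which lies in $Y_i$. By \cite[Theorem 1.17]{GKP}, a projective klt variety that is smooth in codimension two, with $K\equiv0$ and with this vanishing of $c_2$, has a quasi-\'etale cover by an abelian variety. This is excluded here, so (c) holds.

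For (d), let $\overline\cy$ be the fibre product of the $\overline\cy_i$. After shrinking $B$, the tangent sheaf of $\overline\cy$ restricts to a reflexive sheaf on each fibre $\overline Y$, and its direct image is free and commutes with base change. A basis $\theta_1,\dots,\theta_e$ of the direct image then restricts to a basis of $H^0(Y,T\cy|_Y)$. By (b) we have $H^0(Y,TY)=0$. So, after shrinking $B$ again, the $\theta_j$ project to pointwise independent vector fields on $B$. Their brackets lie in the direct image. Hence they span a foliation, on whose leaves $\pi$ is an immersion.

The tangent space of the scheme $\Hom(\overline Y,\overline\cy)$ at the inclusion embeds in $H^0(Y,T\cy|_Y)$. So the components through the inclusion have dimension at most $e$. The flows of the fields $\sum s_j\theta_j$ deform the inclusion. Therefore the image of these components under evaluation at $p$ contains the germ of the leaf at $p$. It follows that $\rho$ maps this germ into an irreducible $e$-dimensional subvariety $S\subset M$.

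Let $\nu:\widetilde S\to M$ be a resolution of $S$. The subvarieties of $M$ form countably many families. If $p$ is very general, we may thus choose $\nu$ to be a general member of a family that dominates $M$. Its normal sheaf is then generically generated by global sections, so $K_{\widetilde S}-\nu^*K_M$ is effective. The Iitaka fibration is generically finite on $S$, so $\nu^*K_M$ is big. Hence $S$ is of general type.
\end{proof}

\begin{prop}\label{noflat}
Let $M$ be without abelian part.
\begin{enumerate}
\item[(a)] $H^0(M,TM)=0$.
\item[(b)] No nonzero direct summand of $TM$ has a holomorphic connection.
\item[(c)] Every surjective holomorphic map $h:M\to M$ is an unramified covering.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The complex flow of a vector field preserves $\int_M|\sigma|^{2/m}$ for $\sigma\in H^0(M,mK_M)$. By Liouville's theorem it fixes every $\sigma$, so the field is tangent to the Iitaka fibres. It therefore vanishes if $M$ is of general type. Otherwise it vanishes by Proposition \ref{structure}(b).

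(b) Let $TM=T_1\oplus T_2$, where $T_1$ has a holomorphic connection. We claim that $T_1$ is tangent to the Iitaka fibres. We may assume $M$ is projective, and we use Bogomolov's covering trick. The bundle $\det T_1^*$ is unitary flat, and $K_M\subset\Omega^q_M\otimes\det T_1^*$, where $q$ is the rank of $T_2$. Let $\sigma_0,\sigma_1$ be nonzero $m$-canonical forms. On a smooth generically finite cover of $M$ they have $m$-th roots $\eta$ and $u\eta$, where $u^m=\sigma_1/\sigma_0$. These are holomorphic $q$-forms with values in a unitary flat bundle, so they are closed. Thus $du\wedge\eta=0$, which says that $du$ vanishes on $T_1$. This proves the claim.

If $M$ is of general type, we get $T_1=0$. Otherwise $\rho^*T_1$ is a direct summand of $TY$ over $Y\cap\cu$. By Proposition \ref{structure}(b) it is a sum of some of the $TY_i$. Each of these inherits a holomorphic connection, which extends to $Y$ and restricts to $Y_i$. By Proposition \ref{structure}(c), $T_1=0$.

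(c) Let $D$ be the divisor of an eigenvector of $h^*$ in a nonzero space $H^0(M,mK_M)$, and let $R$ be the ramification divisor. Then $D=h^*D+mR$. Hence $D\ge R+h^*R+\cdots+(h^j)^*R$ for all $j$, which forces $R=0$.
\end{proof}

\section{The type of a retraction}

In Sections 3--5 we assume that $M$ is without abelian part. Until the proof of Theorem \ref{main}, all loops are smooth.

Let $\ce=H^0(M,\End TM)$. This is a finite dimensional algebra, and we denote its radical by $\cn$. The tangent space of $LM$ at a constant loop $p$ is $A\otimes T_pM$. So a retraction $g$ defines a continuous linear map
\[
\mu=\mu_g:A\to\ce,\qquad \mu(a)v=dg_p(av),\quad v\in T_pM,
\]
with $\mu(1)=1$.

\begin{prop}\label{type}
The algebra $\ce/\cn$ is commutative, so $\cn$ is the common kernel of the characters $\chi_1,\dots,\chi_\nu$ of $\ce$. For each retraction $g$ there are points $\tau_j(g)\in S^1$ such that $\chi_j(\mu_g(a))=a(\tau_j(g))$ for all $a\in A$.
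\end{prop}

\begin{proof}
The Atiyah class $\alpha\in H^1(M,\Hom(TM\otimes TM,TM))$ is represented by the second derivatives of the transition maps between charts. It is symmetric, and by functoriality $\alpha(\cdot,S\,\cdot)=S\alpha$ for $S\in\ce$ (see \cite{At,Ka}). Hence
\begin{equation}\label{centroid}
\alpha(S\,\cdot,S'\cdot)=SS'\alpha=S'S\alpha,\qquad S,S'\in\ce.
\end{equation}
Consider the left ideal $\{S\in\ce:S\alpha=0\}$. If it were not contained in $\cn$, it would contain a nonzero idempotent. The image of this idempotent would have zero Atiyah class, contrary to Proposition \ref{noflat}(b). So the ideal lies in $\cn$, and by (\ref{centroid}) it contains all commutators.

In two charts with transition map $\psi$, the retraction is given by maps $g',g''$ with $\psi(g'(x))=g''(\psi\circ x)$. Differentiate this twice at a constant loop, in the directions $au$ and $a'v$, and identify tangent vectors by $d\psi$. We get
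\[
d^2\psi(\mu(a)u,\mu(a')v)-\mu(aa')\,d^2\psi(u,v)=d^2g''(au,a'v)-d^2g'(au,a'v).
\]
For fixed $a,a'$ the right side is a coboundary. By (\ref{centroid}), it follows that $\mu(a)\mu(a')-\mu(aa')$ annihilates $\alpha$, so it lies in $\cn$. Thus each $\chi_j\circ\mu$ is a character of $A$.
\end{proof}

We call $\tau(g)=(\tau_1(g),\dots,\tau_\nu(g))\in(S^1)^\nu$ the \emph{type} of $g$. Rotation of loops turns $g$ into a holomorphic self-map $F_g$ of the smooth loop space $L^0M$:
\[
F_g(x)(t)=g(x(\cdot+t)).
\]
It fixes the constant loops and commutes with rotations, and $E_0\circ F_g=g$.

\begin{lemma}\label{rules}
Let $g,g'$ be retractions and let $\phi:S^1\to S^1$ be smooth.
\begin{enumerate}
\item[(a)] The retraction $x\mapsto g(x\circ\phi)$ has type $(\phi(\tau_j(g)))_j$.
\item[(b)] The retraction $g''=g\circ F_{g'}$ has type $\tau(g)+\tau(g')$, and $F_{g''}=F_g\circ F_{g'}$.
\item[(c)] If $\tau(g)=0$, then each Taylor term of the iterate $F_g^j$ at a constant loop, in any chart, is a polynomial in $j$.
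\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the formula for $F_{g''}$ follow from the definitions. Write $\mu_{g'}=\sum\mu_lS_l$, with distributions $\mu_l$ and $S_l\in\ce$. Put $(C_la)(t)=\mu_l(a(\cdot+t))$. Along $M$ we have $dF_{g'}=\sum C_l\otimes S_l$, so $\mu_{g''}(a)=\sum\mu_g(C_la)S_l$. Applying $\chi_j$ gives (b).

If $\tau(g)=0$, then $\mu_g(a)-a(0)\in\cn$. The same formula gives $dF_g=1+N$ with $N\in\End(A)\otimes\cn$, so $N$ is nilpotent and $(1+N)^j$ is a polynomial in $j$. For $d\ge2$, the term $T_d(j)$ of degree $d$ of $F_g^j$ satisfies
\[
T_d(j+1)=(1+N)T_d(j)+Q_d(j),
\]
where $Q_d(j)$ is a fixed polynomial expression in $T_1(j),\dots,T_{d-1}(j)$. By induction on $d$, the sum $T_d(j)=\sum_{i<j}(1+N)^{j-1-i}Q_d(i)$ is a polynomial in $j$.
\end{proof}

\section{Retractions of type zero}

Throughout this section $g$ is a retraction with $\tau(g)=0$. We begin with the directions of general type.

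\begin{lemma}\label{cartan}
Let $U=U'\times U''\subset\bc^e\times\bc^{n-e}$ be a coordinate polydisc in $M$, with projection $q:U\to U''$. Suppose that $q\circ g=q\circ E_0$ near the constant loops in $U$. Suppose also that, for a dense set of $c\in U''$, the plaque $U'\times\{c\}$ lies in an $e$-dimensional projective subvariety of $M$ of general type. Then $g=E_0$.
\end{lemma}

\begin{proof}
Since $L^0M$ is connected, it suffices to prove $g=E_0$ on a nonempty open set. We may assume $e>0$. Fix such a $c$, the corresponding irreducible subvariety $S$, and a projective resolution $\widetilde S$ of $S$. Take $y\in A_0^n$, a polydisc $D\subset U'$ and a disc $\Delta\subset\bc$ about $0$, such that $(w,c)+\epsilon y\in LU$ for $(w,\epsilon)\in D\times\Delta$. Define holomorphic maps
\[
h_j:D\times\Delta\to M,\qquad h_j(w,\epsilon)=E_0F_g^j\big((w,c)+\epsilon y\big),\quad j\ge0.
\]
We have $h_j(w,0)=(w,c)$. By induction on $j$, we also have $q\circ h_j=c$ near $D\times\{0\}$. So $h_j$ maps all of $D\times\Delta$ into $S$, and it lifts to a meromorphic map to $\widetilde S$.

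By Kodaira's lemma, for some $m$ there are $m$-canonical forms $\sigma_l=s\,u_l$ on $\widetilde S$, where the $u_l$ are a basis of the sections of a very ample bundle and $s\ne0$ is a fixed section of another line bundle. The pull back of $\sigma_l$ by $h_j$ to the slices $\epsilon=\mathrm{const}$ has the form
\[
\lambda_{jl}(w,\epsilon)\,(dw_1\wedge\cdots\wedge dw_e)^m,
\]
with $\lambda_{jl}$ holomorphic on $D\times\Delta$. Put $v_j=(\sum_l|\lambda_{jl}|^2)^{1/m}$. On the compact manifold $\widetilde S$, the Fubini--Study volume form dominates a positive multiple of $(\sum|\sigma_l|^2)^{1/m}$. Hence there is $\delta>0$, independent of $j$, such that
\[
\det\big(\partial_w\bar\partial_w\log v_j\big)\ge\delta v_j\qquad\text{where }v_j>0.
\]
This holds first where the lift of $h_j$ is holomorphic, and then by continuity. By the Ahlfors--Schwarz lemma for volume forms (see \cite{KO} and \cite[\S2.4]{Ko}), $v_j(\cdot,\epsilon)$ is at most a fixed multiple of the Poincar\'e volume density of $D$. So the $\lambda_{jl}$ are locally bounded, uniformly in $j$.

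Choose $w_0\in D$ such that $\widetilde S\to S$ is an isomorphism near $(w_0,c)$ and $s\neq 0$ there. By Lemma \ref{rules}(c), each Taylor coefficient of $\lambda_{jl}$ at $(w_0,0)$ is a polynomial in $j$. It is bounded by Cauchy's estimate, so it is constant. Thus $\lambda_{1l}=\lambda_{0l}$ for all $l$. The ratios of the $\sigma_l$ embed $\widetilde S$, and so $h_1=h_0$. That is,
\[
g\big((w,c)+\epsilon y\big)=(w,c)\qquad\text{on }D\times\Delta.
\]
For small $y$ we can take $1\in\Delta$. Since the admissible $c$ are dense, $g=E_0$ near the constant loops in $U$.
\end{proof}

Now suppose that $M$ is not of general type, and use the notation of Proposition \ref{structure}. Fix a very general fibre $Y$ and a point $p\in Y\cap\cu$. Our next task is to construct a group of formal symmetries at $p$.

Call a vector bundle on $Y$ \emph{elementary} if it is an indecomposable direct summand of a tensor bundle of $Y$. By Proposition \ref{structure}(b), elementary bundles correspond to irreducible representations of $G$, and a holomorphic map between two of them is zero or an isomorphism. Let $\fc$ be the category of holomorphic vector bundles on $Y$ that have a finite filtration by subbundles with elementary quotients. Its morphisms are all holomorphic bundle maps.

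By induction on the length of the target, a map from an elementary bundle to an object of $\fc$ is either zero or an embedding with cokernel in $\fc$. By induction on the length of the source, every morphism then has constant rank, with kernel and cokernel in $\fc$. Clearly $\fc$ is closed under extensions, tensor products and duals. So $\fc$ is a Tannakian category with fibre functor $V\mapsto V_p$. By \cite[Theorem 2.11]{DM}, there is a pro-algebraic group $\Pi$ acting on all the $V_p$, compatibly with tensor operations, such that
\begin{equation}\label{tannaka}
\Hom(V,V')=\Hom_\Pi(V_p,V'_p),\qquad V,V'\in\fc.
\end{equation}

The bundle $T\cy|_Y$ is an extension of a trivial bundle by $TY$, so it lies in $\fc$. Hence so does the bundle of $l$-jets of functions on $\cy$ at points of $Y$. Multiplication and truncation of jets are bundle maps. Therefore $\Pi$ acts by automorphisms on the completed local ring $(\oh,\fm)$ of $\cy$ at $p$. Let $H_l$ be the image of $\Pi$ in $\Aut(\oh/\fm^{l+1})$, and put
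\[
H=\varprojlim H_l,\qquad \fh=\varprojlim\operatorname{Lie}H_l.
\]
We regard $H$ as a group of formal transformations of $(\cy,p)$, and $\fh$ as a Lie algebra of formal vector fields vanishing at $p$.

Let $b$ be local coordinates on $B$ centred at $\pi(p)$, and let $\oh_i\subset\oh$ be the completed local ring of $\cy_i$. Then \emph{$H$ preserves $b$, the $\oh_i$, the $\omega_i$ and the $\theta_j$}. Indeed, the jets of $b$ are global sections, and the jets of functions on $\cy_i$ form subbundles that lie in $\fc$. Differentiation by $\theta_j$ defines bundle maps between jet bundles, and so does the Poisson or Jacobian bracket of $\omega_i$.

\begin{lemma}\label{shears}
The group $G$ lifts to a subgroup of $H$, and there are formal coordinates $(b,z)$ at $p$ with the following properties. The span of $z$ is $G$-stable and isomorphic to $T_p^*Y$. For each coordinate $u$ among the $z$ there is another such coordinate $v$ with $u^d\partial_v\in\fh$ for all $d\ge1$.
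\end{lemma}

\begin{proof}
The bundle $TY$ is semisimple in $\fc$, so the image of $\Pi$ in $GL(T_pY)$ is reductive. It has the same invariant tensors as $G$, so it equals $G$. Since $H$ fixes $b$, the kernel of $H_l\to G$ is unipotent. In particular $H_l$ is connected. Applying Levi's theorem successively for $l=1,2,\dots$, we lift $G$ to $H$.

Choose a $G$-stable subspace of the maximal ideal of $\oh_i$ that maps isomorphically to $T^*_{p_i}Y_i$. Let $z_i$ be a basis of it in which $\omega_i(p)$ is the standard form $\omega_i^0$. Then $(b,z)=(b,z_1,\dots,z_s)$ are formal coordinates. A $G_i$-invariant formal form in $z_i$ of the same degree as $\omega_i^0$ is a constant multiple of $\omega_i^0$. In the volume case this is because invariant functions are constant. In the symplectic case it is because no positive symmetric power of the standard representation occurs in its exterior square. Hence $\omega_i=c_i(b)\,\omega_i^0$ with $c_i(0)=1$.

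Let $V_{i,d}$ be the space of vector fields in the variables $z_i$ that preserve $\omega_i^0$ and have homogeneous coefficients of degree $d$. As $\fh$ preserves $b$, $\oh_i$ and $\omega_i$, we get
\[
\fh\subset\prod_{i}\prod_{d\ge0}V_{i,d}\otimes\bc[[b]].
\]
The $V_{i,d}$ are irreducible and pairwise non-isomorphic $G$-modules: the highest weight is $\varpi_1+d\varpi_{N-1}$ if $G_i=SL_N$, and $(d+1)\varpi_1$ if $G_i$ is symplectic. The subspace $\fh$ is closed and $G$-stable. Therefore $\fh=\prod V_{i,d}\otimes C_{i,d}$ for certain subspaces $C_{i,d}\subset\bc[[b]]$.

We claim that $C_{i,2}$ contains a unit. Otherwise $\fh$, and hence $H$, preserves the span of $z_i$ in the ring of $2$-jets of functions on $Y_i$ at $p_i$. Consider the exact sequence
\[
0\to S^2T^*Y_i\to\{\text{$2$-jets of functions with value }0\}\to T^*Y_i\to0.
\]
By (\ref{tannaka}) it splits holomorphically over $Y$, and hence over $Y_i$. A splitting is a holomorphic connection on $TY_i$. This contradicts Proposition \ref{structure}(c).

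Let $c(b)\in C_{i,2}$ be a unit. After replacing $z_i$ by $c(b)z_i$ we have $V_{i,2}\subset\fh$. Also $V_{i,1}=\operatorname{Lie}G_i\subset\fh$. Given a coordinate $u$ in $z_i$, let $v$ be another one, conjugate to $u$ in the symplectic case. Then $u\partial_v\in V_{i,1}$ and $\zeta=u^2\partial_u-2uv\,\partial_v\in V_{i,2}$. The identity $[\zeta,u^d\partial_v]=(d+2)u^{d+1}\partial_v$ completes the proof.
\end{proof}

Using $\rho$, we lift $g$ to a map into $\cu$ defined near each constant loop in $\cu$. In the coordinates of Lemma \ref{shears}, let
\[
\hat g(y)=\sum_{j\ge1}g_j(y),\qquad y\in A_0^n,
\]
be its formal Taylor series on the loops based at $p$. Here $g_j:A_0^n\to\bc^n$ is a homogeneous polynomial of degree $j$.

\begin{lemma}\label{equiv}
For all $h\in H$ we have $\hat g(h\circ y)=h(\hat g(y))$ as formal series in $y$.
\end{lemma}

\begin{proof}
Let $J_N^l\to Y$ be the bundle of $l$-jets of maps $\gamma:(\bc^N,0)\to\cy$ with $\gamma(0)\in Y$. Dilations of $\bc^N$ act on its fibres with positive weights. The functions on the fibres of a given weight form a vector bundle. This bundle has a filtration whose quotients are tensor products of symmetric powers of $T^*\cy|_Y$, so it lies in $\fc$. Thus $\Pi$ acts on the algebra of polynomial functions on the fibre $(J^l_N)_p$.

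This algebra is generated by the functions $\gamma\mapsto\partial^\beta(\varphi\circ\gamma)(0)$, where $\varphi$ is an $l$-jet of a function. They depend on $\varphi$ through bundle maps. Hence the action of $\Pi$ on $(J^l_N)_p$ is composition with the elements of $H$.

Fix $y\in A_0^n$. To a germ $\gamma:(\bc^n,0)\to\cu$ assign the germ of a curve $\epsilon\mapsto g(\gamma\circ(\epsilon y))$. The $l$-jet of this curve depends only on the $l$-jet of $\gamma$. We obtain a holomorphic fibre preserving map $J_n^l\to J_1^l$ over $Y\cap\cu$ that commutes with dilations. Pull back of functions of a given weight is then a bundle map, and it extends to $Y$. By (\ref{tannaka}), the map $(J_n^l)_p\to(J_1^l)_p$ is $H$-equivariant. Apply this to the jets of our formal chart, for all $l$.
\end{proof}

\begin{prop}\label{leaf}
Let $\ci\subset\oh$ be the ideal of the leaf of $\fg$ through $p$. Then $\varphi\circ\hat g=0$ for all $\varphi\in\ci$.
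\end{prop}

\begin{proof}
We first show that $z\circ\hat g=0$. Let $u,v$ be as in Lemma \ref{shears}. Differentiating the identity of Lemma \ref{equiv} with respect to $h$ gives
\begin{equation}\label{shear}
\sum_{j\ge1}(dg_j)_y\big(u(y)^d\,\partial_v\big)=u(\hat g(y))^d\,\partial_v,\qquad d\ge1.
\end{equation}
Suppose $u\circ\hat g\ne0$, and let $P=u\circ g_m$ be its first nonzero term. Choose $y$ with real valued components such that $P(y)\ne0$, and put $a=u(y)\in A_0$.

If $m=1$, the linear terms of (\ref{shear}) with $d=1$ show that $P(y)$ is an eigenvalue of $\mu_g(a)$ at $\rho(p)$. This is impossible, because $\mu_g(a)\in\cn$.

So $m\ge2$. Choose $k$ such that all $g_j$ are continuous in the $C^k$ norm. Let $j=(m-1)(k+1)+1$, and define a linear map $\Lambda:A_0\to\bc^n$ by $\Lambda(a')=(dg_j)_y(a'\partial_v)$. It is continuous in the $C^k$ norm. Compare the terms of degree $j-1+d$ in (\ref{shear}). The right side starts in degree $md$, and $md-(j-1+d)=(m-1)(d-k-1)$. Therefore
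\[
\Lambda(a^{k+1})=P(y)^{k+1}\partial_v\ne0,\qquad \Lambda(a^d)=0\quad\text{for }d\ge k+2.
\]
On a compact real interval, the function $s$ is a uniform limit of polynomials divisible by $s^2$. Integrating $k$ times from $0$, we see that $s^{k+1}$ is a $C^k$ limit of polynomials divisible by $s^{k+2}$. Substituting $s=a$ gives $\Lambda(a^{k+1})=0$, a contradiction. Hence $z\circ\hat g=0$.

Next, $\ci$ is the kernel of the homomorphism
\[
\oh\to\bc[[s_1,\dots,s_e]],\qquad\varphi\mapsto\Big(\exp\big(\textstyle\sum s_j\theta_j\big)\varphi\Big)(p),
\]
which is $H$-invariant. So $\ci$ is $H$-stable. It contains $z$, since $T^*_pY$ has no nonzero $G$-invariant linear form.

Suppose the proposition fails. Let $m$ now be the lowest degree that occurs in any $\varphi\circ\hat g$ with $\varphi\in\ci$. The term of degree $m$ vanishes for $\varphi\in\fm\ci$, so these terms define a nonzero polynomial map
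\[
Q:A_0^n\to(\ci/\fm\ci)^*=T_p\cy/\fg_p.
\]
By Lemma \ref{equiv}, $Q$ commutes with the linear parts of the elements of $H$. Let $W\subset T_p\cy$ be the preimage of the span of the values of $Q$. Then $W$ is $H$-stable. It is annihilated by $dz$, because $z\circ\hat g=0$. So the invariant map $db$ is injective on $W$, and $H$ acts trivially on $W$. By (\ref{tannaka}), each vector in $W$ extends to a section of $T\cy|_Y$. Proposition \ref{structure}(d) now gives $W=\fg_p$. Thus $Q=0$, a contradiction.
\end{proof}

\begin{thm}\label{zero}
The only retraction of type zero is $E_0$.
\end{thm}

\begin{proof}
If $M$ is of general type, apply Lemma \ref{cartan} with $e=n$. Otherwise choose a small foliation chart $U=U'\times U''\subset\cu$ for $\fg$, and identify it with its image in $M$. By Proposition \ref{leaf}, the Taylor series of $y\mapsto q(g(p+y))-q(p)$ on $A_0^n$ vanishes for a dense set of $p\in U$. By continuity it vanishes for all $p\in U$. So $q\circ g=q\circ E_0$ near the constant loops in $U$. The other hypothesis of Lemma \ref{cartan} holds by Proposition \ref{structure}(d).
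\end{proof}

\section{Proof of the main results}

\begin{prop}\label{unique}
Two retractions of the same type are equal.
\end{prop}

\begin{proof}
Let $\tau(g_1)=\tau(g_2)$. The retraction $g'(x)=g_1(x(-\,\cdot))$ has the opposite type. By Lemma \ref{rules}(b) and Theorem \ref{zero}, both $F_{g'}\circ F_{g_1}$ and $F_{g_2}\circ F_{g'}$ are the identity. Hence $F_{g_1}=F_{g_2}$, and $g_1=g_2$.
\end{proof}

\begin{prop}\label{split}
If the entries of the type of a retraction $g$ take exactly $m$ distinct values, then $M$ has a splitting with $m$ factors.
\end{prop}

\begin{proof}
Let $t_1,\dots,t_m$ be these values. We may assume $m\ge2$. Regard $g$ as a map $L\tm\to M$. By Lemma \ref{rules}(a) and Proposition \ref{unique}, $g(x\circ\phi)=g(x)$ for every smooth $\phi:S^1\to S^1$ that fixes all $t_i$.

Let $I$ be one of the $m$ open arcs of $S^1\setminus\{t_1,\dots,t_m\}$. There is such a $\phi$ with values in $S^1\setminus I$. So $g(x)$ does not change if $x$ is altered only on $I$. There is also such a $\phi$ that is constant near each $t_i$. If $x(t_i)=x'(t_i)$ for all $i$, then for this $\phi$ we can pass from $x\circ\phi$ to $x'\circ\phi$ by altering one arc at a time. Hence $g$ factors through the evaluation $L\tm\to\tm^m$ at $t_1,\dots,t_m$. This evaluation is surjective and has local holomorphic sections, so the resulting map $\tm^m\to M$ is holomorphic. Lift it to
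\[
\Phi:\tm^m\to\tm,\qquad\Phi(p,\dots,p)=p.
\]
By uniqueness of lifts, $\Phi$ commutes with deck transformations.

Let $D_i\in\ce$ be the $i$-th partial derivative of $\Phi$ along the diagonal. Then $\mu_g(a)=\sum a(t_i)D_i$. So $\chi_j(D_i)$ is $1$ if $\tau_j(g)=t_i$, and $0$ otherwise. In particular $D_i\ne0$. We claim that
\begin{equation}\label{diagonal}
\Phi\big(\Phi(p_{11},\dots,p_{1m}),\dots,\Phi(p_{m1},\dots,p_{mm})\big)=\Phi(p_{11},\dots,p_{mm}).
\end{equation}
Choose $m^2$ distinct points $t_{il}\in S^1$ and substitute $p_{il}=x(t_{il})$. Both sides become retractions, with $\mu(a)=\sum a(t_{il})D_iD_l$ on the left and $\mu(a)=\sum a(t_{ii})D_i$ on the right. They have the same type, and (\ref{diagonal}) follows from Proposition \ref{unique}.

Identity (\ref{diagonal}) is the classical description of a direct product \cite{Pl}. Fix $o\in\tm$ and let $P_i(p)=\Phi(o,\dots,p,\dots,o)$, with $p$ in the $i$-th place. By (\ref{diagonal}),
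\[
P_i\Phi(p_1,\dots,p_m)=P_i(p_i),\qquad\Phi(P_1p_1,\dots,P_mp_m)=\Phi(p_1,\dots,p_m).
\]
Thus $P_i$ is idempotent, and its image is a complex submanifold $N_i$ of dimension $\operatorname{rank}D_i>0$. The map $(P_1,\dots,P_m):\tm\to\prod N_i$ is biholomorphic, with inverse $\Phi$. In this product, $\Phi$ takes its $i$-th component from its $i$-th argument. A deck transformation commutes with $\Phi$, so its $i$-th component depends only on the $i$-th variable.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Restricting to smooth loops, which are dense, we may assume that the regularity is $C^\infty$. Our fixed splitting gives orthogonal idempotents $e_1,\dots,e_r\in\ce$ with sum $1$. The sets $J_i=\{j:\chi_j(e_i)=1\}$ are nonempty and partition $\{1,\dots,\nu\}$, and $\tau_j(E_{\mathbf t})=t_i$ for $j\in J_i$.

Let $g$ be a retraction. Suppose that $j\mapsto\tau_j(g)$ is not constant on some $J_i$. For generic $\mathbf t$, the type $\tau(g)+\tau(E_{\mathbf t})$ of $g\circ F_{E_{\mathbf t}}$ then has more than $r$ distinct entries. By Proposition \ref{split}, this contradicts the maximality of $r$. So $\tau(g)=\tau(E_{\mathbf t})$ for some $\mathbf t$, and $g=E_{\mathbf t}$ by Proposition \ref{unique}. \qed

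\medskip
\noindent{\it Proof of Theorem \ref{self}.}
Clearly $L\gamma\circ f_\phi$ has degree one. For any holomorphic self-map $f$, put $h_t=E_t\circ f|_M$. If $d_f\ne0$, the $h_t$ are coverings by Proposition \ref{noflat}(c). Lifting the homotopy, we write $h_t=h_0\circ\gamma_t$ for $0\le t\le1$, with a continuous path $\gamma_t$ in $\Aut(M)$ that starts at the identity. The group $\Aut(M)$ is discrete by Proposition \ref{noflat}(a). Hence
\begin{equation}\label{const}
h_t=h_0\ \text{ for all }t,\qquad\text{if }d_f\ne0.
\end{equation}

Now let $d_f=1$, so that $\gamma=h_0$ is an automorphism. Put $f'=L\gamma^{-1}\circ f$. Each $E_t\circ f'$ is a retraction, so by Theorem \ref{main} it equals $E_{\phi(t)}$ for some $\phi(t)\in(S^1)^r$. In product coordinates near a constant loop, $f'$ is the linear map $x\mapsto(x_1\circ\phi_1,\dots,x_r\circ\phi_r)$. Since $f'$ is a continuous map into $LM$, each $\phi_i$ lies in $\tr$, and $f'=f_\phi$. \qed

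\medskip
\noindent{\it Proof of Corollary \ref{aut}.}
Let $f$ be an automorphism, and let $\omega$ be a K\"ahler form on $M$. Since $f|_M$ is an immersion, $\int_0^1h_t^*\omega\,dt$ is a K\"ahler form. It is cohomologous to $h_0^*\omega$, so $d_f>0$. By (\ref{const}) we have $f|_M=h_0$. This map is injective, so $d_f=1$.

Theorem \ref{self} now applies to $f$ and $f^{-1}$. It shows that restriction to $M$ is a homomorphism $\Aut(L^0M)\to\Aut(M)$ with kernel $\{f_\phi:\phi\in\ds^r\}$. The map $\gamma\mapsto L\gamma$ is a section. \qed

\section{Other targets}

We first show that some hypothesis on $M$ is necessary.

\begin{prop}\label{exotic}
Let $M$ be a compact K\"ahler manifold with a nonzero holomorphic vector field $\xi$ and a nonzero holomorphic $1$-form $\eta$. Then $L^0M$ has an automorphism that fixes the constant loops and is not of the form $f_\phi$. It also has a retraction that is not of the form $E_{\mathbf t}$.
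\end{prop}

\begin{proof}
The holomorphic function $\lambda(x)=\int_0^{1/2}x^*\eta$ on $L^0M$ vanishes on $M$, but not identically. It is invariant under the flow of $\xi$, because $\eta$ is closed and $\eta(\xi)$ is constant. So $f(x)=\exp(\lambda(x)^2\xi)\circ x$ is an automorphism. It agrees with the identity to first order along $M$, but $E_0\circ f\ne E_0$. Both $f_\phi$ and $E_{\mathbf t}$ are determined by their differentials along $M$, so $f$ and $E_0\circ f$ are as required.
\end{proof}

This applies to the product of a torus with any compact K\"ahler manifold, and so gives examples of every Kodaira dimension less than $n$. We do not decide in general which uniruled manifolds, or which manifolds whose Iitaka fibres have an abelian part, satisfy the conclusion of Theorem \ref{main}. In the K\"ahler--Einstein case the answer is complete.

\begin{thm}\label{ke}
Let $M$ be a compact K\"ahler--Einstein manifold. Every holomorphic retraction $L^0M\to M$ is of the form $E_{\mathbf t}$ if and only if $\tm$ has no flat de Rham factor.
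\end{thm}

\begin{proof}
If there is a flat factor, then $M$ is Ricci-flat and $\tm=\bc^l\times N$, with $l>0$ and $N$ compact \cite{Be}. Deck transformations act on the two factors separately, and by affine maps on $\bc^l$. So $g(x)=(\int_0^1x_1(t)\,dt,\,x_2(0))$ defines a retraction. It is not an $E_{\mathbf t}$, since $\mu_g$ is not multiplicative.

Suppose there is no flat factor. If the Einstein constant is negative or zero, $M$ is without abelian part and Theorem \ref{main} applies. Suppose it is positive. The arguments of Sections 3 and 5 that lead to Theorem \ref{main} use only Proposition \ref{noflat}(b) and Theorem \ref{zero}, so we check these two statements.

By Bochner's formula \cite{Ko2}, holomorphic endomorphisms of $TM$ are parallel, and $H^0(M,TM\otimes(T^*M)^{\otimes m})=0$ for $m\ge2$. Thus a nonzero direct summand of $TM$ is parallel and has positive degree, so it has no holomorphic connection. Also $\ce$ is closed under adjoints, so $\cn=0$. A retraction $g$ of type zero therefore agrees with $E_0$ to first order along $M$. Suppose their Taylor series along $M$ first differ in degree $m\ge2$. Evaluating the difference on $a_1v_1,\dots,a_mv_m$, for suitable fixed $a_i\in A$, gives a nonzero holomorphic section of $TM\otimes(T^*M)^{\otimes m}$. This is impossible, so $g=E_0$.
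\end{proof}

For $M=\bp^n$ this recovers \cite[Theorem 3.6]{Z1}, without the use of rational curves.

\end{document}
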